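\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eb}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\err}{\mathsf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Non-uniqueness of energy solutions\\
for Cahn-Hilliard equations with inertial term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Cahn-Hilliard equation with inertial term in bounded
three-dimensional domains, with a nonlinearity of growth $p>3$ and a
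time-dependent external force. In the whole space, Strichartz estimates give
a satisfactory theory for $p<5$. We show that this theory has no analogue in
general bounded domains. We construct a smooth, strictly convex domain in
which, for every $p>3$ and every value of the inertial coefficient, two
different energy solutions start from rest under the same force. The force is
arbitrarily small and continuous in time with values in $H^{-1}$, and both
solutions satisfy the energy equality. More precisely, uniqueness fails in
$H^s\times H^{s-2}$ for all $1\le s<3/2-1/(p-1)$. This range is sharp, up to the
endpoint, since uniqueness holds above it in every smooth bounded domain. The
boundary is shaped so that wave packets of frequency $N$ refocus
$N^{1-o(1)}$ times per unit time. Such packets amplify small perturbations,
and a chain of these amplifications brings a perturbation down from infinite
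frequency. The case of time-independent forces is not settled here.
\end{abstract}

\noindent{\bf Key words:} Cahn-Hilliard equation with inertial term,
energy solutions, non-uniqueness, wave packet revivals, parametric instability.

\vspace{2mm}
\noindent{\bf AMS (MOS) subject classification:} 35A02, 35L76, 35Q55, 82C26.

\section{Introduction}

In order to describe rapid spinodal decomposition, P.~Galenko and coworkers
(see \cite{GJ}) added an inertial term to the Cahn-Hilliard equation. This leads to
\begin{equation}\label{CH}
\eb u_{tt}+u_t-\Delta(-\Delta u+f(u))=g
\end{equation}
in a bounded smooth domain $\Omega$, where $\eb>0$ and $f$ is the derivative
of a double-well potential. The new term removes the parabolic smoothing. At
high frequencies, \eqref{CH} behaves like a nonlinear Schr\"odinger equation.

The one-dimensional problem has long been understood (see \cite{D}). In two
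dimensions, with $f$ of cubic growth, energy solutions are unique by
\cite{GSZ}. In three dimensions they exist globally (see \cite{Se}), and
regular solutions are global if $\eb$ is small in terms of the data (see
\cite{GSSZ}). Grasselli, Schimperna and Zelik \cite{GSZ2} proved that, for small
$\eb$, energy solutions obtained by the Galerkin method become smooth
asymptotically. They had to work with trajectory attractors, because
the uniqueness of three-dimensional energy solutions was an open problem.

Savostianov and Zelik \cite{SZ} then treated the Cahn-Hilliard-Oono variant of
\eqref{CH} in $\R^3$. For every growth rate $p<5$ they obtained global
well-posedness in a Strichartz class, together with a smooth attractor, and
they left open the extension to bounded domains. The obstacle is the loss of
derivatives in the Strichartz estimates of Burq, G\'erard and Tzvetkov
\cite{BGT} and of Blair, Smith and Sogge \cite{BSS}. Because of this loss, the
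estimates handle a nonlinearity of degree $p$ only in $H^s$ with
$s>3/2-1/(p-1)$. The energy level $s=1$ is therefore borderline for $p=3$
(cf.~\cite{Pl}) and out of reach for $p>3$. One might hope that this is only a
defect of the method. Indeed, the scaling exponent is $3/2-2/(p-1)$, and for the
Schr\"odinger equation in $\R^3$ energy solutions are unique whenever $p<5$
(see \cite{Ka}).

We prove that the obstacle is real, at least when $g$ may depend on time.
The following holds for $f(u)=|u|^{p-1}u-\lambda u$, for every $p>3$ and for
every $\eb>0$:

\smallskip\noindent
(i) in one fixed smooth, strictly convex domain, \eqref{CH} has two different
solutions with zero initial data and the same small force, at every
regularity $1\le s<3/2-1/(p-1)$ and in particular in the energy class
(Theorem~\ref{main});

\smallskip\noindent
(ii) in every smooth bounded domain, solutions of regularity $s>3/2-1/(p-1)$
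are unique (Theorem~\ref{uniq}).

\smallskip\noindent
Statement (ii) follows from \cite{BSS} by an argument of \cite{BGT}, and is
included to show that (i) is sharp. Statement (i) is the new result. We know of no
earlier example of non-uniqueness for \eqref{CH} with a subquintic
nonlinearity in a smooth domain.

The results are stated in Section~\ref{s.setup}. In Sections~\ref{s.mask}
and~\ref{s.dom} we construct the domain. A wave packet normally cannot
refocus after reflections, because its components travel at different speeds.
We arrange tiny deformations of the boundary that read the digits of the wave
number and delay each component by the right amount. The ideas here come from
optics: unstable confocal resonators \cite{Si}, grating pulse shapers
\cite{We}, and comb-shaped states similar to those of \cite{GKP}.

In Section~\ref{s.amp} we show that the equation linearized along a refocusing
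wave has rapidly growing solutions. In Section~\ref{s.non} we chain these
instabilities over all dyadic frequencies. Deriving non-uniqueness for a
forced equation from an instability is the strategy of Vishik \cite{Vi} and of
Albritton, Bru\'e and Colombo \cite{ABC}, although our solutions are not
self-similar. Cascades over time intervals accumulating at zero are classical
in linear non-uniqueness (see, e.g., \cite{CJS}).

Throughout, as in \cite{GSZ2}, the boundary conditions are $u=\Delta u=0$ on
$\partial\Omega$.

\section{Functional setup and main results}\label{s.setup}

Let $A=-\Delta$ be the Dirichlet Laplacian in $\Omega\subset\R^3$. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and set
$H^s=D(A^{s/2})$ and $\cH^s=H^s\times H^{s-2}$. Functions on $\Omega$ are
extended by zero when needed, and $e^{it\Delta}$ always denotes the free group on $\R^3$. For
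$p>3$ and $\lambda\in\R$ we put
\[
q=p-1,\qquad F(u)=|u|^qu,\qquad f(u)=F(u)-\lambda u,\qquad s_p=\frac32-\frac1q>1 .
\]
These nonlinearities satisfy the assumptions of \cite{GSZ2}. We consider

\medskip\noindent
{\bf Problem $P_\eb$.} Find $u$ such that
\[
\eb u_{tt}+u_t+A(Au+f(u))=g(t),\qquad (u,u_t)|_{t=0}=(u_0,u_1).
\]
A solution on $(0,T_0)$ is an {\sl energy solution} if $(u,u_t)$ is bounded in
$\cH^1$ and $u$ is bounded in $L^{p+1}(\Omega)$. Its energy is
\[
\mathcal E(t)=\frac\eb2\|u_t\|_{H^{-1}}^2+\frac12\|u\|_{H^1}^2
+\int_\Omega\Big(\frac{|u|^{p+1}}{p+1}-\frac\lambda2u^2\Big).
\]

\begin{teor}\label{main}
There is a bounded convex domain $\Omega\subset\R^3$, whose boundary is $C^\infty$ and
has positive principal curvatures, with the following property. Let $\eb>0$,
$\lambda\in\R$, $p>3$, $1\le s<s_p$ and $\eta>0$. Then there exist $T_0>0$, a
force $g\in C([0,T_0];H^{s-2})$ of norm at most $\eta$, and two energy
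solutions $u$, $\tilde u$ of $P_\eb$ with $u_0=u_1=0$, such that:

\noindent 1) $(u,u_t)$ and $(\tilde u,\tilde u_t)$ belong to
$C([0,T_0];\cH^s)\cap C((0,T_0];\cH^2)$ and have norm at most $\eta$ in the
first space;

\noindent 2) both satisfy the energy equality
$\mathcal E(t)+\int_0^t\|u_t\|^2_{H^{-1}}=\int_0^t(g,u_t)_{H^{-1}}$;

\noindent 3) $u\not\equiv\tilde u$ on $(0,t)$ for every $t\in(0,T_0]$.
\end{teor}

\begin{teor}\label{uniq}
Let $\Omega$ be any smooth bounded domain, $p>3$, $s>s_p$ and
$g\in L^1(0,T_0;H^{s-2})$. Then $P_\eb$ has at most one solution with
$(u,u_t)\in L^\infty(0,T_0;\cH^s)$.
\end{teor}

After rescaling time, the equation becomes
\begin{equation}\label{res}
\cR[u]:=u_{tt}+\gamma u_t+A(Au+f(u))=g,\qquad\gamma=\eb^{-1/2}.
\end{equation}
In terms of $\psi=u+iA^{-1}u_t$, it reads
\begin{equation}\label{psi}
i\psi_t=A\psi+B\psi+F(\re\psi)-A^{-1}g,\qquad B\psi=\gamma\im\psi-\lambda\re\psi .
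\end{equation}

From now on $N=2^j$ is a dyadic frequency and $\|w\|_N=\|w\|+N^{-2}\|Aw\|$. By
Agmon's inequality, $\|w\|_{L^\infty}\le CN^{3/2}\|w\|_N$. Fix
$\pi_0\in C_c^\infty(-4,4)$ equal to $1$ on $[0,2]$, and let
$\Pi=\pi_0(A/N^2)$. A function on $\R^3$ is restricted to $\Omega$ before
$\Pi$ is applied.

We use two known facts, valid in all smooth bounded domains. First, $\Pi$ is
bounded on $L^\infty(\Omega)$, uniformly in $N$ (see \cite{IP}). Second, by
\cite[Lemma 6.1]{BSS}, if the spectrum of $w$ lies in $[N^2/4,4N^2]$, then
\begin{equation}\label{bss}
\|e^{-itA}w\|_{L^2(0,1/N;L^\infty)}\le CN^{1/2}(\log N)^2\|w\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{uniq}]
We may assume $s<3/2$. Since $H^s\subset L^{3q}$, we have $F'(u)\in L^3$ and
$\nabla u\in L^{6/(5-2s)}$. Hence $F(u)$ is bounded in
$W_0^{1,6/(7-2s)}\subset H^{s-1}$. Let $\psi_N$ be a dyadic spectral piece of
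$\psi$, and split $(0,T_0)$ into $O(N)$ intervals $I$ of length at most $1/N$.
Interpolating \eqref{bss} with Agmon's inequality and applying Duhamel's
formula to \eqref{psi}, we get
\[
\|\psi_N\|_{L^q(I;L^\infty)}\le CN^{3/2-2/q-s}(\log N)^2 .
\]
Therefore $\|\psi_N\|_{L^q(0,T_0;L^\infty)}\le CN^{s_p-s}(\log N)^2$, and so
$u\in L^q(0,T_0;L^\infty)$. For two solutions,
\[
\frac d{dt}\|\psi-\tilde\psi\|\le
C\big(1+\|u\|_{L^\infty}^q+\|\tilde u\|_{L^\infty}^q\big)\|\psi-\tilde\psi\|,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

The geometry enters the proof of Theorem~\ref{main} through the next result. Fix a
sequence of nonzero functions $\varphi_1,\varphi_2,\dots$, dense in $L^2(\R^3)$,
whose Fourier transforms are smooth and compactly supported.

\begin{teor}\label{rev}
There is a bounded convex domain $\Omega\ni0$, with $C^\infty$ boundary of
positive principal curvatures, and there are numbers $\theta,T>0$,
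$\alpha\in\R$ and a unit vector $e$, all depending on $N=2^j$, such that
\[
\theta=N^{-o(1)},\qquad \log N=\theta^{-o(1)},\qquad 1\le NT\le(\log N)^2
\qquad(N\to\infty),\quad \theta<1,
\]
and the following holds. Put $M=\theta^2N$ and
$G\varphi(x)=M^{3/2}e^{iNe\cdot x}\varphi(Mx)$. For every $m$, every
$\varphi\in\{\varphi_1,\dots,\varphi_m\}$ and all $N\ge N(m)$,
\begin{align}
\|e^{-inTA}\Pi G\varphi-e^{in\alpha}\Pi G\varphi\|&\le\theta^m,
&& n\in\Z,\ \ |n|T\le N^{-1/m},\label{rev1}\\
\|e^{-itA}\Pi G\varphi\|_{L^\infty}&\le\theta^mN^{3/2},
&& N^{-3/2}\le t\le T-N^{-3/2}.\label{rev2}
\end{align}
\end{teor}

\section{A sequence of phase masks}\label{s.mask}

In this section and the next, $m\ge2$ is fixed and
\[
\theta=N^{-\beta},\qquad\delta=\theta^{2m+10},\qquad k_0=(1-2\theta)N .
\]
The number $\beta\in(0,1/m)$ will be taken small in terms of $m$, and then $N$ is
taken large. Exponents denoted by $C_m$ depend on $m$ but {\sl not}\/ on
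$\beta$. Multiplicative constants may depend on both. We write $\err$ for any quantity of
the form $N^{-1}\theta^{-C_m}$. A term is {\sl negligible} if it is
$O(N^{-l})$ for every $l$, together with its derivatives.

A smooth function $v(k,z)$, $z\in\R^2$, is {\sl tame} if it is supported in
$|k-N|\le\theta N$, $|z|\le\theta^{1/(10m)}$, and
\[
|\partial_k^l\nabla_z^{l'}v|\le C_{l,l'}\,\theta^{\,l/2-C_m(1+l')}\qquad(l,l'\ge0).
\]
We set $\|v\|_*^2=N^{-1}\iint|v|^2\,dz\,dk$. For $\nu\ne0$ we use the unitary operators
\[
\cF_\nu a(z)=\frac{i\nu}{2\pi}\int_{\R^2}e^{i\nu z\cdot z'}a(z')\,dz',
\qquad\text{which satisfy}\qquad
\cF_{\nu'}\cF_\nu a(z)=-\frac{\nu'}\nu a\Big(-\frac{\nu'}\nu z\Big).
\]
In particular, $\cF_{-\nu}=\cF_\nu^{-1}$. Let
$\mathcal M=\{16(2/3)^J: J\in2\mathbb N\}$.

The domain will be able to perform the transforms $\cF_{k\mu}$,
$\mu\in\mathcal M$, on a wave of wave number $k$. It will also be able to
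multiply by $e^{ikh(z)}$, where the {\sl mask} $h$ is small and independent of
$k$. We show that these operations can produce a phase that is quadratic in $k$.
The input is a smooth function $v$ such that
\begin{equation}\label{input}
\operatorname{supp}v\subset\{|k-N|\le C\theta^2N,\ |z|\le C\theta^2\},\qquad
|\partial_k^l\nabla_z^{l'}v|\le C_{l,l'}N^{-l}\theta^{-3-2l-2l'} .
\end{equation}

\begin{prop}\label{circuit}
There are an integer $K$, bounded as $N\to\infty$, and
$\mu_0,\dots,\mu_{K-1}\in\mathcal M$ with
$\theta^{-1}\le N\mu_n\le\theta^{-C_m}$, with the following property. For each
$T\in(0,N^{-1}\log^2N]$ there are smooth real masks $h_0=0,h_1,\dots,h_{K-1}$,
supported in $|z|\le\theta^{1/(10m)}$ and with $\|h_n\|_{C^m}\le\theta^{1/2}$,
such that for every $v$ as in \eqref{input} there are tame functions
$v_0,\dots,v_K$ satisfying:

\noindent 1) $e^{ikh_n}v_n$ is tame, and
$v_{n+1}-\cF_{k\mu_n}(e^{ikh_n}v_n)$ is negligible and rapidly decreasing in $z$;

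\noindent 2) $\|v_0-v\|_*\le C\theta^{m+2}$ and
$v_K=e^{iT(k-k_0)^2}v_0+O(\err)$;

\noindent 3) for $0<n<K$ and each $k$, the function $v_n(k,\cdot)$ is supported in a disc
of radius $\delta$.
\end{prop}

\begin{proof}
{\sl Step 1: the phase as a function of digits.} Let $r=\lceil1/\beta\rceil+1$
and $D=\lceil\theta^{-1/(8mr)}\rceil$. Choose
$Q\in[\delta^{-10m-10},D\delta^{-10m-10}]$ and an integer $I$ with
$QD^I=4\theta N$. Then $I$ is bounded as $N\to\infty$. For $k'=k-k_0\in(0,4\theta N)$, write
\[
\tilde k=Q\lfloor k'/Q\rfloor=Q\sum_{l<I}d_l(k)D^l,\qquad d_l(k)\in\{0,\dots,D-1\}.
\]
We have
$Tk'^2=2T\tilde kk-(2Tk_0\tilde k+T\tilde k^2)+O(TQ^2)$. The bracket is a sum
of functions of at most two digits. Reduce each of them modulo $2\pi$ to $[0,2\pi)$, and call the sum
$c_*$, so that $c_*=O(1)$. Set
\[
h(k)=2T\tilde k-\frac{c_*}{k_0}\sum_{n=0}^{r-2}\Big(-\frac{\tilde k}{k_0}\Big)^n .
\]
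The last sum, multiplied by $k/k_0$, equals $1+O(Q/N+\theta^{r-1})$. Hence
\begin{equation}\label{phase}
e^{ikh(k)}=e^{iTk'^2}+O(\err).
\end{equation}
After expanding the powers of $\tilde k$, we can write $h=\sum_Sh_S$. Here $S$ runs over the
$r$-element subsets of $\{0,\dots,I-1\}$, the function $h_S$ depends only on the digits
$d_l$ with $l\in S$, and $|h_S|\le C\theta\log^2N$.

{\sl Step 2: preparing the amplitude.} Let $0\le\chi\le1$ be smooth and
$1$-periodic, equal to $0$ within distance $\delta$ of $\Z$ and to $1$ beyond
distance $2\delta$, with $|\chi^{(l)}|\le C_l\delta^{-l}$. Put
$\chi_0(k)=\prod_{l<I}\chi(k'/(QD^l))$. The digits are locally constant on the
support of $\chi_0$.

We also need a periodic phase whose exponential has small mean. Let $z_*$ be a
zero of the Bessel function $J_0$, let $n_*=2m+10$ and
$R=\lceil\theta^{-1/(3n_*)}\rceil$, and set
\[
\phi(t)=z_*\sum_{l=1}^{n_*}\cos(2\pi R^lt),\qquad c(k)=\int_0^1e^{ik\phi(t)/N}\,dt .
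\]
Expand each factor of $e^{ik\phi/N}$ in Fourier series. A nontrivial relation
$\sum n_lR^l=0$ forces some $|n_l|\ge R$, so $c(k)$ equals $J_0(z_*k/N)^{n_*}$ up to a
negligible term. Thus $c(k)=O(\delta)$ for $|k-N|\le\theta N$. The function
$\Upsilon_k=e^{ik\phi/N}-c(k)$ has mean zero, and its Fourier coefficients of
order at least $\theta^{-1/2}$ are negligible.

Choose $\mu,\mu'\in\mathcal M$ within a factor $3$ of $\delta^{-12}/N$ and
$\delta^{-11}/N$, respectively. Let $\rho=\mu'/\mu$ and $w=\delta^8$. Define
\begin{align*}
v_0(k,z)&=\chi_0(k)\,\chi(\rho z_1/w)\,\big(1-c(k)e^{-ik\phi(\rho z_2/w)/N}\big)\,v(k,z),\\
V_W(k,z)&=\chi_0(k)\,\chi(z_1/w)\,\Upsilon_k\big((z_2-W)/w\big)\,
\rho^{-1}v\big(k,z_1/\rho,(z_2-W)/\rho\big).
\end{align*}
The two cutoffs differ from $1$ on a set of $N^{-1}dk\,dz$-measure $O(\delta)$ in the
support of $v$. Hence $\|v_0-v\|_*\le C\theta^{-3}\delta^{1/2}=C\theta^{m+2}$. The operator
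$\cF_{-k\mu}\cF_{k\mu'}$, followed by the mask $\phi(z_2/w)/N$, takes $v_0$ to
$V_0$. The function $V_W$ is supported within distance $\delta$ of $(0,W)$.

{\sl Step 3: reading a digit.} Given $l<I$ and a small number $W'$, we show how to pass from $V_W$ to
$V_{W+W'd_l(k)}$. Here $W$ may itself depend on the digits of $k$.

Let $\tau=2\pi/(QD^{l+1})$. Let $\Sigma$ be a smooth function which equals
$\lfloor\cdot\rfloor$ on the support of $\chi$ and whose derivatives of order $n\ge1$ are
$O(\delta^{-n})$. Apply the staircase mask $\tau\Sigma(z_1/w)$. If $\vartheta$ is the
fractional part of $k\tau/2\pi$, then
\[
\chi(t)e^{ik\tau\Sigma(t)}=e^{2\pi i\vartheta t}\cdot\chi(t)e^{-2\pi i\vartheta(t-\lfloor t\rfloor)} .
\]
The second factor is smooth and periodic, and its Fourier coefficients of order greater than
$\delta^{-2}$ are negligible. The Fourier transform of
$v(k,\cdot/\rho)$ is negligible beyond $\delta^{-3}$.

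Now apply $\cF_{k\mu}$, and use the coordinate $Z=-N\mu wz/2\pi$ in the new plane.
By the above, the result is negligible except at points
\[
Z=\frac Nk\,(n_1+\vartheta,\,n_2)+O(\delta^5),\qquad n_1,n_2\in\Z,\quad
|n_1|\le\delta^{-2},\quad 1\le|n_2|\le\theta^{-1/2}.
\]
At such a point $n_2$ is the integer nearest to $Z_2$, because
$|N/k-1|\le2\theta$. Moreover,
\[
\frac{n_2Z_1}{Z_2}-\frac{k_0\tau}{2\pi}\equiv\frac{k'}{QD^{l+1}}+O(\delta^3)\pmod 1 .
\]
(The factor $\Upsilon_k$ was introduced in order to eliminate $N/k$ in this way.) On the support of
$\chi_0$, the number $k'/(QD^{l+1})$ is at distance at least $\delta/D\ge\delta^2$
from $D^{-1}\Z$. Hence $Z$ determines $d_l(k)$, and points $Z$ arising from different values
of $d_l$ are at distance at least $\delta^5$ from each other. Consequently there is a smooth
function $d(z)$, independent of $k$ and with $|\nabla^nd|\le C_n\theta^{-C_m(1+n)}$, that equals
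$d_l(k)$ wherever the amplitude is not negligible.

Apply the mask $\mu W'd(z)z_2$. Up to a negligible term, this multiplies the amplitude by
$e^{ik\mu W'd_l(k)z_2}$. After $\cF_{-k\mu}$, the effect is a translation by $W'd_l(k)$ in
$z_2$. Finally, apply the mask $-\tau\Sigma(z_1/w)$. We obtain $V_{W+W'd_l(k)}$.

{\sl Step 4: conclusion.} Let $W_0=\theta^{1/(4m)}$ and
$S=\{l_0,\dots,l_{r-1}\}$. Applying Step~3 $r$ times, we pass from $V_0$ to
$V_W$ with
\[
W=W_0\sum_{a<r}d_{l_a}(k)D^a\le C\theta^{1/(8m)} .
\]
Distinct values of these $r$ digits give values of $W$ at distance at least
$W_0\gg\delta$. So there is a mask that equals the corresponding value of $h_S$
on the support of $V_W$, with $C^m$-norm at most $C\theta W_0^{-m}\log^2N\le\theta^{1/2}$.
We apply it, and return to $W=0$ by Step~3. The net effect is multiplication by
$e^{ikh_S}$. We do this for every $S$ and then undo the operations of Step~2. This gives
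$v_K=e^{ikh(k)}v_0$, and 2) follows from \eqref{phase}.

We separate consecutive masks acting in the same plane by a pair
$\cF_{-k\mu}\cF_{k\mu}$, with a zero mask in between. We cut off all masks
smoothly at $|z|=\theta^{1/(10m)}$. The staircases then have $C^m$-norm at most
$CQ^{-1}\delta^{-9m-8}$, and the other masks of Steps 2 and 3 have $C^m$-norm $O(\err)$.
In the Fourier planes, the amplitudes are negligible for
$|z|\ge C\delta^{-10}/(N\mu)=C\delta^2$, so we may truncate them to $|z|\le\delta$. This gives 3).

Every amplitude is obtained from $v_0$ or from some $V_W$, multiplied by a partial product of the factors
$e^{ikh_S}$, by at most one mask of each of the above types and one transform. The staircases and the masks
realizing $h_S$ are locally constant on the supports of the amplitudes, with height $O(\theta^{1/2})$.
Hence all amplitudes are tame, with an exponent $C_m$ that does not depend on $K$.

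It remains to remove the transforms with negative parameter. We have $\cF_{-\nu}=\mathcal P\cF_\nu$, where
$\mathcal Pa(z)=-a(-z)$ is an involution commuting with $\cF_\nu$. Adding one more trivial
pair if necessary, we may assume that their number is even. They then disappear if we
apply $\mathcal P$ to the appropriate amplitudes and reflect the corresponding masks.
\end{proof}

\section{Construction of the domain}\label{s.dom}

For $y\in\R^2$ let $\omega(y)=(2y,1-|y|^2)/(1+|y|^2)\in S^2$. We write boundary
points as $x=(x',x_3)=r\omega(y)$ with $|y|\le1$, where $r>0$ on the upper half of
the boundary and $r<0$ on the lower half. The surface $r=R(1+|y|^2)$ is a paraboloid with focus at $0$, on which
$x'=2Ry$.

Start from the convex body
\[
\{|x|+x_3<12\}\cap\{|x|-x_3<8\}\cap\{|x|<7\}.
\]
Smooth its edges in a small neighborhood, keeping the principal curvatures positive
(use a regularized maximum of strictly convex defining functions). The boundary then
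contains the {\sl top cap} $r=6(1+|y|^2)$, $|y|\le2/5$, and the {\sl bottom cap}
$r=-4(1+|y|^2)$, $|y|\le3/5$. It also contains the spherical piece $r=7$,
$y\in\overline\cD$, where $\cD$ is the disc of radius $1/100$ centered at $(1/2,0)$.

The domain $\Omega$ is obtained by deforming the boundary over $y\in\cD$ into
\begin{equation}\label{deform}
2r=14+h^+(y)\qquad\text{and}\qquad 2r=-(8+h^-(y))(1+|y|^2).
\end{equation}
Here $h^\pm$ are small in $C^2$. The frequency $N=2^j$ prescribes $h^\pm$ only
on a disc $\cD_j\subset\cD$ of radius $cj^{-2}$, and these discs are pairwise disjoint. Until
the last step of the proof of Theorem~\ref{rev}, nothing else is assumed about $h^\pm$ outside $\cD_j$.

For $|k-N|\le\theta N$ we use the following solutions of $(\Delta+k^2)u=0$, which travel upwards
and downwards, respectively:
\[
E^\pm a(x)=\pm\frac{ik}\pi\int_{\R^2}e^{\pm ikx\cdot\omega(\zeta)}\frac{a(\zeta)}{1+|\zeta|^2}\,d\zeta .
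\]
We call $c(\zeta)$ {\sl regular} if it is supported in $\cD$ and
$|\nabla^lc|\le C_l\theta^{-C_m(1+l)}$ for all $l$.

\begin{lemm}\label{far}
If $c$ is regular and $3\le|x|\le8$, then
\begin{align}
E^\pm c\,(x)&=\frac{1+|y|^2}{2r}\,e^{\pm ikr}c(y)+O(\err),\label{A}\\
E^\pm(\cF_{\pm16k}c)(x)&=-\frac18\,e^{\pm ikx_3}c(-x'/8)+O(\err).\label{B}
\end{align}
\end{lemm}

\begin{proof}
Formula \eqref{A} is stationary phase on the sphere, where
$d\omega=4(1+|\zeta|^2)^{-2}d\zeta$. In \eqref{B}, the amplitude is negligible for
$|\zeta|\ge\err$ and has $L^1$-norm $O(\err)$. We may therefore replace
$x\cdot\omega(\zeta)$ by $x_3+2x'\cdot\zeta$, and $1+|\zeta|^2$ by $1$, with an
error $O(N^2\err^3)=O(\err)$. Fourier inversion gives the result.
\end{proof}

The next lemma says that a paraboloid acts as a Fourier transform, with an error $O(\err)$ that is uniform in
the width of the beam.

\begin{lemm}\label{para}
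Let $R\in\{6,-4\}$. Let $a$ and $a'$ be supported in $|\zeta|\le0.35$, each of
the form $\rho^{-1}c(\zeta/\rho)$ with $c$ regular and
$1/(16N\theta)\le|\rho|\le1$. Assume that, up to a negligible and rapidly decreasing term,
\begin{equation}\label{refl}
a'=-e^{2ikR}\cF_{4kR}\,a .
\end{equation}
Then $E^+a+E^-a'$ is $O(\err)$ in $L^2$ on the half of $\partial\Omega$ where
$r$ has the sign of $R$.
\end{lemm}

\begin{proof}
We first check that each of the two waves is negligible on that half of the boundary when $|y|\ge2/5$. If
$|\rho|\ge N^{-1/2}$, we integrate by parts in $\zeta$, since $x$ is not parallel to
$\omega(\zeta)$. If $|\rho|\le N^{-1/2}$, the function
$k(x\cdot\omega(\zeta)-x_3-2x'\cdot\zeta)$ has bounded derivatives on the scale $|\rho|$. So
the wave is the Fourier transform, evaluated at $\mp2kx'$, of the amplitude
times a factor that is smooth on that scale. By \eqref{refl} and $k|\rho|\ge c/\theta$, it is negligible
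unless $|x'|\le0.36\cdot2|R|$. On the half under consideration, this inequality implies $|y|\le0.36$.

Now let $|y|\le2/5$ and $\nu=2kR$. On the paraboloid,
\[
kx\cdot\omega(\zeta)=\frac\nu2(1+|y|^2)-\frac{\nu|y-\zeta|^2}{1+|\zeta|^2}.
\]
Writing the complex Gaussian as a Fourier integral, we find
$E^\pm a=(2R)^{-1}e^{\pm i\nu(1+|y|^2)/2}\,\mathcal P_{\pm\nu}a(y)$, where
\[
\mathcal P_\nu a(y)=\frac1{4\pi^2}\int e^{iy\cdot\xi+i|\xi|^2/4\nu}
\int e^{-i\zeta\cdot\xi+i|\zeta|^2|\xi|^2/4\nu}a(\zeta)\,d\zeta\,d\xi .
\]
We compare this with the unitary operator $\mathcal Q_\nu=e^{-i\Delta_y/4\nu}$, which is
given by the same formula without the term $|\zeta|^2|\xi|^2/4\nu$. In both formulas the
phase is stationary in $\xi$ only where $|\xi|\le1.5|\nu|$. So we may insert a
smooth cutoff to $|\xi|\le3|\nu|$, at the price of a negligible error. On its support the $\zeta$-gradient of the
phase has length at least $|\xi|/3$. The inner integral is therefore negligible for
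$|\rho\xi|\ge\theta^{-C_m}$. For the remaining $\xi$ we have
$|\zeta|^2|\xi|^2/|\nu|=O(\err)$, so the two inner integrals differ by $O(|\rho|\err)$
on a set of measure $O(\rho^{-2}\theta^{-2C_m})$. By Plancherel's theorem,
$\mathcal P_\nu a-\mathcal Q_\nu a=O(\err)$ in $L^2(|y|\le2/5)$. The same holds for $a'$ and $-\nu$.

Finally, $\mathcal Q_\nu$ has kernel $(i\nu/\pi)e^{-i\nu|y-\zeta|^2}$, and a Gaussian integration gives
$\mathcal Q_\nu e^{i\nu|y|^2}\mathcal Q_\nu=\cF_{2\nu}$. So \eqref{refl} says precisely that
\[
e^{i\nu(1+|y|^2)/2}\mathcal Q_\nu a+e^{-i\nu(1+|y|^2)/2}\mathcal Q_{-\nu}a'=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rev}]
{\sl Step 1: the mirrors.} Take $K$ and $\mu_n=16(2/3)^{J_n}$ from
Proposition~\ref{circuit}. Choose points $\zeta_0,\dots,\zeta_{K-1}$ such that
the discs of radius $2\theta^{1/(10m)}$ around them are disjoint and lie in $\cD_j$.
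The indices of $\zeta_n$ and $\mu_n$ are taken modulo $K$. Put
\begin{gather*}
L_0=0,\qquad L_{n+1}=L_n+22+20J_n+\mu_n\zeta_n\cdot\zeta_{n+1},\qquad L=L_K,\\
T=L/(2k_0),\qquad \alpha=Tk_0^2,\qquad e=\omega(\zeta_0).
\end{gather*}
Since $22\le L\le C\log N$, we have $1\le NT\le\log^2N$. Let $h_n$ be the masks corresponding to
this $T$. For $z=y-\zeta_n$ with $|z|\le\theta^{1/(10m)}$, set
\[
h^-(y)=-\mu_{n-1}\zeta_{n-1}\cdot z,\qquad
h^+(y)=h_n(z)+(\mu_{n-1}\zeta_{n-1}-\mu_n\zeta_{n+1})\cdot z .
\]
Cut these functions off inside the larger discs, and set them to zero in the rest of $\cD_j$. Their $C^m$-norms are
$O(\theta^{1/2})$, and $h^-=O(\err)$.

{\sl Step 2: a chain of reflected waves.} Let $\varphi\in\{\varphi_1,\dots,\varphi_m\}$.
Writing Fourier inversion in polar coordinates, we get
\[
G\varphi=N^{-1/2}\int E^+\big(v(k,\cdot-\zeta_0)\big)\,dk
\]
for a function $v$ satisfying \eqref{input}. Let $v_n$ be given by Proposition~\ref{circuit}. With
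$z=\zeta-\zeta_n$, define the regular amplitudes
\[
c_n^{\rm in}=e^{ik(L_n+\mu_{n-1}\zeta_{n-1}\cdot z)}v_n(k,z),\qquad
c_n^{\rm out}=-e^{ik(L_n+14-\mu_n\zeta_{n+1}\cdot z+h_n(z))}v_n(k,z).
\]
Here and in the rest of this step, identities between amplitudes hold up to negligible terms. Property 1) of
Proposition~\ref{circuit} gives
\begin{equation}\label{inout}
c^{\rm in}_{n+1}=-e^{ik(20J_n+8)}\cF_{k\mu_n}c_n^{\rm out}.
\end{equation}
Let $\rho=-2/3$ and $J=J_n$. For $0\le n<K$, stage $n$ consists of the amplitudes
\[
a_n,\quad a_n',\quad a_{n,0},\quad a'_{n,1},\quad a_{n,1},\quad\dots,\quad a_{n,J-1},\quad a'_{n,J},
\]
defined by
\begin{gather*}
a_n=e^{ikh^-}c_n^{\rm in}=e^{ikL_n}v_n,\qquad
a_n'=e^{-ikh^-}c_n^{\rm out}=-e^{ik(14+h^+)}a_n,\\
a'_{n,\ell}=e^{20ik\ell}\rho^{-\ell}c_n^{\rm out}(\zeta/\rho^{\ell}),\qquad
a_{n,\ell}=e^{-20ik(J-\ell)}\rho^{\ell-J}c_{n+1}^{\rm in}(\zeta/\rho^{J-\ell}).
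\end{gather*}
The chain ends with $a_K=e^{ikL}v_K$. To the unprimed amplitudes we apply $E^+$, and to the primed
ones $E^-$. There are $O(\log N)$ waves in all. By \eqref{inout},
\[
a_{n,\ell}=-e^{8ik}\cF_{16k}a'_{n,\ell},\qquad a'_{n,\ell+1}=-e^{12ik}\cF_{24k}a_{n,\ell},
\]
where we use the same formulas to define $a'_{n,0}=c_n^{\rm out}$ and $a_{n,J}=c_{n+1}^{\rm in}$. These
are the relations \eqref{refl} for $R=-4$ and $R=6$.

Consecutive waves cancel on the boundary, up to $O(\err)$ in $L^2$.
On the upper half, the pair $(a_n,a_n')$ cancels by \eqref{A} and
\eqref{deform}, and the pairs $(a_{n,\ell},a'_{n,\ell+1})$, $0\le\ell<J$, cancel by
Lemma~\ref{para}. On the lower half, the pairs $(a'_{n,\ell},a_{n,\ell})$ with
$0<\ell<J$ cancel by Lemma~\ref{para}. The pairs $(a_n',a_{n,0})$ and
$(a'_{n,J},a_{n+1})$ cancel there by \eqref{A} and \eqref{B}. Indeed, on the deformed bottom cap
$r+x_3=-8-h^-$ and $-x'/8=(1+h^-/8)y$, so that, up to $O(\err)$,
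\begin{gather*}
E^-a_n'=-\tfrac18e^{ik(8+x_3)}c_n^{\rm out}(y)=-E^+a_{n,0},\\
E^+a_{n+1}=-\tfrac18e^{-ik(8+x_3)}c_{n+1}^{\rm in}(y)=-E^-a'_{n,J}.
\end{gather*}
Only $a_0$ on the lower half and $a_K$ on the upper half remain unpaired.

{\sl Step 3: superposition in $k$.} With each amplitude $a$ of the chain we associate the
solution
\[
U_a(t)=N^{-1/2}\int e^{-itk^2}E^\pm a(k,\cdot)\,dk
\]
of the free Schr\"odinger equation. We have
\begin{equation}\label{Ua}
\|U_a(t)\|_{L^2(\R^3)}=\sqrt{2\pi}\,\|a\|_*,\qquad
\|U_a(t)\|_{L^\infty}\le CN^{1/2}\iint|a|\,d\zeta\,dk .
\end{equation}
Let $U$ be the sum of all the $U_a$, and put $\psi_0=U_{a_0}(0)$. Since
$kL+T(k-k_0)^2=Tk^2+\alpha$, property 2) gives, in $L^2(\R^3)$,
\[
\|\psi_0-G\varphi\|\le C\theta^{m+2},\qquad \|U_{a_K}(T)-e^{i\alpha}\psi_0\|=O(\err).
\]

Each amplitude is $e^{ik\Lambda}$ times a dilated translate of a tame function. We have $\Lambda=0$
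for $a_0$ and $\Lambda=L$ for $a_K$. For all the others, $8-o(1)\le\Lambda\le L-8+o(1)$. The
$k$-derivative of the total phase is $\Lambda\pm x\cdot\omega-2tk$. Moreover,
$|x|\le7+o(1)$ in $\Omega$ and $2Tk=L+o(1)$. Each integration by parts in $k$ gains
$\theta^{1/2}$. It follows that, in $\Omega$, only $U_{a_0}$ is non-negligible at $t=0$, and only $U_{a_K}$
at $t=T$.

For the same reason, the leading terms \eqref{A} of the two unpaired waves give
negligible contributions on the boundary for $0\le t\le T$. Indeed, their phase derivatives are
$r-2tk\le-3$ and $r+L-2tk\ge3$. All other boundary terms have the form
$N^{-1/2}\int e^{-itk^2}O_{L^2}(\err)\,dk$. Plancherel's theorem in $t$ gives
\[
\|U\|_{L^2((0,T)\times\partial\Omega)}=O(N^{-1/2}\err).
\]

Let $\Phi(t)=e^{-itA}\Pi\phi$ with $\|\phi\|=1$. The multiplier $x\cdot\nabla$ yields
Rellich's estimate
$\|\partial_{\mathbf n}\Phi\|^2_{L^2((0,T)\times\partial\Omega)}\le C(N+TN^2)$.
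By Green's formula,
$|\frac d{dt}(U,\Phi)|=|\int_{\partial\Omega}U\,\partial_{\mathbf n}\bar\Phi|$. Hence
\begin{equation}\label{close}
\|\Pi U(t)-e^{-itA}\Pi\psi_0\|=O(\err),\qquad0\le t\le T .
\end{equation}
In particular, $\|e^{-iTA}\Pi\psi_0-e^{i\alpha}\Pi\psi_0\|=O(\err)$. We now fix
$\beta$ so small that $N^{1-1/m}\err\le\theta^{m+2}$. Iterating the last estimate at most $N^{1-1/m}$ times,
we obtain \eqref{rev1} with $C\theta^{m+2}$ on the right.

{\sl Step 4: proof of \eqref{rev2}.} By \eqref{close} and the $L^\infty$-boundedness of $\Pi$, it
suffices to bound the $U_a$ in $L^\infty$. If $a$ is built from $v_n$ with
$0<n<K$, then property 3) and \eqref{Ua} give $\|U_a\|_{L^\infty}\le C\delta N^{3/2}$.

If $a$ is built from $v_0$, we replace $v_0$ by $v$, at a cost of $C\theta^{m+2}N^{3/2}$.
For fixed $\zeta$, the phase is then a linear function of $k$ minus $tk^2$. Van der Corput's lemma
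bounds the wave by $CN^{1/2}\theta^{-3}t^{-1/2}\le CN^{5/4}\theta^{-3}$. If $a$ is built
from $v_K$, we replace $v_K$ by $e^{iT(k-k_0)^2}v$ and argue in the same way, with $T-t$ in place of $t$. Summing
over the chain, we obtain \eqref{rev2} with $C\theta^{m+1}N^{3/2}$ on the right.

{\sl Step 5: choice of $m$.} The constants above are independent of $h^\pm$
outside $\cD_j$, apart from those in Rellich's estimate and in the bounds for $\Pi$, which depend only on $\Omega$.
Let $m=m_j$ tend to infinity so slowly that, at frequency $2^j$, all the other constants are at most
$\theta^{-1/4}$, that $\log N\le\theta^{-1/m_j}$, and that the deformations in $\cD_j$ have $C^{m_j}$-norm at most
$j^{-2}$. Perform the deformations for all sufficiently large $j$. Their sum is $C^\infty$
and small in $C^2$, so $\partial\Omega$ is smooth and has positive principal curvatures. For large $j$, the spare power of
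$\theta$ absorbs the constants that depend on $\Omega$. Since $\beta<1/m_j$, we have $\theta=N^{-o(1)}$.
\end{proof}

\section{Amplification along a refocusing wave}\label{s.amp}

From now on $\Omega$ is the domain of Theorem~\ref{rev}, and $p$ and $s<s_p$ are
fixed. The linearization of \eqref{psi} along a real function $b(t,x)$, which we call a {\sl background}, is
\begin{equation}\label{lin}
iw_t=Aw+Bw+V\re w,\qquad V=p|b|^q .
\end{equation}
We measure a background by its {\sl cost}
\[
\mathfrak c(b)=\sup_t\big(\|b\|_N+\|A^{-1}b_t\|_N+\|A^{-1}\cR[b]\|_N\big).
\]
The norms of $(b,b_t)$ in $\cH^s$ and of $\cR[b]$ in $H^{s-2}$ are at most
$CN^s\mathfrak c(b)$. We also write $[w,\Phi]=(\re w,\im\Phi)-(\im w,\re\Phi)$.

\begin{lemm}\label{basic}
Let $b\in C(H^2)\cap C^1(L^2)$ be supported in a sufficiently short time interval, and put
$\Theta=\int(\|AV\|+\|V_t\|)\,dt$. Let $w$ solve \eqref{lin}. For any $t,t'$ in that interval, in either order,
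\begin{align}
\|w(t)\|&\le\|w(t')\|\exp\Big|\int_{t'}^t(C+\|V\|_{L^\infty})\Big|,\label{L2}\\
\|Aw(t)\|&\le C\|Aw(t')\|+C\Theta^4\sup_{[t',t]}\|w\| .\label{H2}
\end{align}
If $\Phi$ solves \eqref{lin} with the potential $V'$, then
\begin{equation}\label{sym}
\frac d{dt}\big(e^{\gamma t}[w,\Phi]\big)=e^{\gamma t}\int_\Omega(V-V')\re w\,\re\Phi .
\end{equation}
\end{lemm}

\begin{proof}
Write $w=w_1+iw_2$, so that $\partial_tw_1=Aw_2$ and
$\partial_tw_2=-(A+V-\lambda)w_1-\gamma w_2$. This gives \eqref{L2} and \eqref{sym}.
It also gives the following identity, which is justified on Galerkin approximations:
\begin{align*}
\frac12\frac d{dt}\Big(\|Aw\|^2+\int V|\nabla w_1|^2\Big)
&=(Aw_2,\operatorname{div}(w_1\nabla V))+\frac12\int V_t|\nabla w_1|^2\\
&\quad+\lambda(Aw_2,Aw_1)-\gamma\|Aw_2\|^2 .
\end{align*}
We have $\|w_1\|_{L^\infty}+\|\nabla w_1\|_{L^3}\le C\|w\|^{1/4}\|Aw\|^{3/4}$,
$\|\nabla w_1\|_{L^4}^2\le C\|w_1\|_{L^\infty}\|Aw\|$, and $\|V(t)\|\le\Theta$.
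So $Y=\sup\|Aw\|$ satisfies
\[
Y^2\le C\|Aw(t')\|^2+C\Theta Y^{7/4}\sup\|w\|^{1/4}+C|t-t'|Y^2,
\]
and \eqref{H2} follows.
\end{proof}

Choose $s'\in(s,s_p)$ so close to $s_p$ that $\iota:=q(s_p-s')$ satisfies
$\iota<1/4$ and $4\iota<s'-s$. Set
\[
\varrho=N^{-s'},\qquad\kappa=\varrho^qM^{3q/2-2}=N^{-1+\iota+o(1)},\qquad
\nu=\kappa/T=N^{\iota+o(1)} .
\]
The number $\kappa$ measures the effect of one focusing event, and $\nu$ will be the growth rate.
Let
\[
P(t)=e^{-itA}\Pi G\varphi_1,\qquad a(\tau)=e^{i\tau\Delta}\varphi_1,\qquad
I_n=[(n-\tfrac12)T,(n+\tfrac12)T].
\]
Recall that $\|a(\tau)\|_{L^\infty}\le C(1+|\tau|)^{-3/2}$ and that
\begin{equation}\label{gal}
e^{it\Delta}G\varphi(x)=M^{3/2}e^{i(Ne\cdot x-N^2t)}\,(e^{i\tau\Delta}\varphi)(Y),
\quad\tau=M^2t,\quad Y=M(x-2Nte).
\end{equation}

\begin{lemm}\label{pump}
We have $\|\Pi G\varphi_l-G\varphi_l\|_{L^2(\R^3)}\to0$ for every $l$. Moreover, uniformly for
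$|n|T\le N^{-\iota/2}$,
\[
\varrho^q\int_{I_n}\big\|P(t)-e^{in\alpha}e^{i(t-nT)\Delta}G\varphi_1\big\|^q_{L^\infty(\Omega)}\,dt=o(\kappa).
\]
In particular, $\varrho^q\int_{I_n}\|P\|_{L^\infty}^q\,dt\le C\kappa$.
\end{lemm}

\begin{proof}
Let $\chi_1\in C_c^\infty(\Omega)$ equal $1$ near $0$. For $|t|\le N^{-3/2}$, the
function \eqref{gal} with $\varphi=\varphi_l$ is negligible away from the origin. So its product with $\chi_1$ solves
the linear Dirichlet problem up to a negligible error. Also,
$\|(A-N^2)^m\chi_1G\varphi_l\|\le C(\theta^2N^2)^m$ for every $m$, which gives
$\|(1-\Pi)\chi_1G\varphi_l\|_N=O(\theta^m)$ for every $m$. This proves the first claim.

Let $d(t)$ be the difference under the integral sign. The preceding remarks and \eqref{rev1} show that
$\|d(t)\|_{L^\infty}\le C\theta^mN^{3/2}$ for $|t-nT|\le N^{-3/2}$ and every fixed $m$. On the rest of
$I_n$ the same bound follows from \eqref{rev1}, \eqref{rev2} and the decay of
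$a$. Summing \eqref{bss} over dyadic frequencies up to $2N$, we also get
$\int_{I_n}\|d\|_{L^\infty}^2\le N/\theta$. Thus
\[
\int_{I_n}\|d\|^q_{L^\infty}\le C\theta^{m(q-2)-1}N^{3q/2-2}.
\]
Since $q>2$, this is $o(M^{3q/2-2})$ if $m$ is large.
\end{proof}

We now describe the effect of one focusing event. Define
$\cK:L^2(\R^3)\to L^2(\R^{1+3})$ by $\cK y=|a|^{q/2}e^{i\tau\Delta}y$. This operator is
compact, by the local smoothing effect for the free equation and the decay of $a$. Put
\[
\cL y=L_0y+L_2\bar y,\qquad L_0=c_0\,\cK^*\cK,\qquad
L_2\bar y=c_2\,\cK^*\Big(\frac{a^2}{|a|^2}\,\overline{\cK y}\Big).
\]
Here $c_0>0$ and $c_2=c_0q/(q+2)$ are the mean values of $\frac p2|\cos\phi|^q$ and
$\frac p2|\cos\phi|^q\cos2\phi$. The operator $\cL$ is compact and $\R$-linear.

\begin{lemm}\label{unst}
There is $\sigma\in\R$ such that the complexification of $X=i(\cL-\sigma)$ has an
eigenvalue with positive real part.
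\end{lemm}

\begin{proof}
We use subharmonicity in the manner of Herman \cite{He}. In the variables $(y,\bar y)$, the complexification of $X$ is
$Z(\sigma)-i\sigma$, where
\[
Z(\sigma)=\begin{pmatrix}iL_0&iL_2\\-iL_2^*&-i\bar L_0+2i\sigma\end{pmatrix}
\]
and $\bar L_0y=\overline{L_0\bar y}$. Let $\mathfrak s(\sigma)$, $\sigma\in\mathbb C$, be the
logarithm of the spectral radius of $e^{Z(\sigma)}$. It is subharmonic by
Vesentini's theorem \cite{Ve}. It is bounded above for $\im\sigma\ge0$, because so is the real part of the numerical range of
$Z(\sigma)$. By the Phragm\'en-Lindel\"of principle, $\mathfrak s$ is positive
somewhere on $\R$ as soon as $\mathfrak s(iR/2)>0$ for some $R>0$.

For $\sigma=iR/2$ with $R$ large, we eliminate the second component. The
equation for a bounded eigenvalue $\mu$ becomes
\[
\mu y=iL_0y+L_2(R+\mu+i\bar L_0)^{-1}L_2^*y=\big(iL_0+R^{-1}L_2L_2^*+O(R^{-2})\big)y .
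\]
Now $L_2\ne0$, because $(L_2\bar\varphi_1,\varphi_1)=c_2\iint|a|^{q+2}$. Also
$\ker L_0=\ker\cK\subset\ker L_2^*$. Hence $L_0$ has an eigenvalue $\lambda_0>0$
whose (finite-dimensional) eigenspace is not annihilated by $L_2^*$. The compression of $L_2L_2^*$
to that eigenspace has an eigenvalue $\lambda_1>0$. By first-order perturbation theory,
$Z(iR/2)$ has an eigenvalue $i\lambda_0+\lambda_1/R+o(1/R)$. Thus $\mathfrak s(iR/2)>0$.

Finally, for real $\sigma$ the operator $X$ is a compact perturbation of $-i\sigma$. Its
spectrum off the imaginary axis therefore consists of isolated eigenvalues.
\end{proof}

Fix such a $\sigma$. Let $n_1=\lceil C_1j^2/\kappa\rceil$, with $C_1$ to be chosen below, and put
$t_*=(n_1+\frac12)T$ and $t_0=-T/2-1/\nu$. For $t'\in[-T/2,t_*]$, let $\chi(t)$ rise
from $0$ to $1$ on $[t_0,-T/2]$, equal $1$ up to time $t'$, and fall to $0$ on
$[t',t'+1/\nu]$. Both transitions are rescaled copies of a fixed smooth profile. Similarly, let $\tilde\chi$
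fall from $1$ to $0$ on $[t'+1/\nu,\,t'+1/\nu+1/N]$. We define the {\sl amplifier stopped at $t'$} by
\begin{gather*}
b=b_0+b_1,\qquad b_0(t)=\varrho\,\chi(t)\re\big(e^{-i\sigma\nu t}P(t)\big),\\
b_1(t)=-\tilde\chi(t)\int_{t_0}^te^{-N(t-\tau)}\sin\big((t-\tau)A\big)F(b_0(\tau))\,d\tau .
\end{gather*}
Up to time $t'$ it does not depend on $t'$, and its duration is $O(j^2/\nu)$. The
corrector $b_1$ removes the short, high peaks of $AF(b_0)$ from the force.

\begin{lemm}\label{cost}
For large $N$ the amplifier satisfies $\mathfrak c(b)\le N^{-s-\iota}$ and
$\Theta\le N^{1/2+1/q+o(1)}$. Moreover, for all $n$,
\begin{equation}\label{Vper}
\int_{I_n}\|b\|_{L^\infty}^q\,dt\le C\kappa,\qquad\int_{I_n}\|b_1\|^q_{L^\infty}\,dt=o(\kappa).
\end{equation}
\end{lemm}

\begin{proof}
We have $\|F(b_0)\|_N\le C\varrho\|b_0\|_{L^\infty}^q$. By Lemma~\ref{pump}, its integral over each $I_n$ is
$O(\varrho\kappa)$. Using $NT\ge1$ and $\|A^{-1}\sin(tA)\|_{L^2\to L^2}\le|t|$, we get
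\[
\|b_1\|_N+\|A^{-1}\partial_tb_1\|_N+N\|A^{-1}b_1\|_N\le C\varrho\kappa .
\]
Hence $\int_{I_n}\|b_1\|_{L^\infty}^q\le CT(N^{3/2}\varrho\kappa)^q=N^{1+o(1)}\kappa^{q+1}=o(\kappa)$,
which proves \eqref{Vper}.

Where $\tilde\chi=1$, we have $(\partial_t+N)^2b_1+A^2b_1=-AF(b_0)$. Therefore
\[
A^{-1}\cR[b]=A^{-1}(\partial_t^2+A^2)b_0+\gamma A^{-1}b_t-\lambda b
-A^{-1}(2N\partial_tb_1+N^2b_1)+F(b)-F(b_0).
\]
In the norm $\|\cdot\|_N$, the first three terms are $O(\varrho\nu^2)$ and the fourth is
$O(\varrho\kappa N)$. The last difference is at most
$C(N^{3/2}\varrho)^q\|b_1\|_N=\varrho\kappa^2N^{2+o(1)}$. The derivatives of $\tilde\chi$, which
occur only where $b_0=0$, contribute $O(\varrho\kappa N)$. So
$\mathfrak c(b)\le\varrho N^{2\iota+o(1)}\le N^{-s-\iota}$.

Finally,
$\|AV\|+\|V_t\|\le C\|b\|_{L^\infty}^{q-1}(\|Ab\|+\|b_t\|)\le C\varrho N^2\|b\|_{L^\infty}^{q-1}$.
H\"older's inequality and \eqref{Vper} give
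$\Theta\le Cj^2\nu^{-1/q}\varrho N^2=N^{1/2+1/q+o(1)}$.
\end{proof}

\begin{prop}\label{amp}
Let $C_1$ be large enough, and let $b$ be the amplifier stopped at $t_*$. For large $N$, equation \eqref{lin} has
a solution $\Phi$ such that
\[
\|\Phi(t_0)\|=1,\qquad\|A\Phi(t_0)\|\le N^4,\qquad\|\Phi(t_*)\|\le e^{-5j^2}.
\]
\end{prop}

\begin{proof}
We solve \eqref{lin} backwards from $t_*$ and normalize at the end. Put
\[
v_n=e^{i(n+1/2)TA}\Phi\big((n+\tfrac12)T\big),\qquad
y_n=e^{i\sigma\kappa n}G^{-1}v_n,\qquad m_n=\max_{n\le l\le n_1}\|y_l\| .
\]
Note that $G$ is unitary on $L^2(\R^3)$. We prescribe
$v_{n_1}=e^{-i\sigma\kappa n_1}\Pi G\varphi_l$, with a fixed $l$ to be chosen below, so that
$y_{n_1}=\varphi_l+o(1)$. We claim that, uniformly for $0\le n\le n_1$,
\begin{equation}\label{rec}
y_{n-1}=y_n+\kappa Xy_n+o(\kappa)\,m_n\qquad\text{in }L^2(\R^3).
\end{equation}

Let $\vartheta_n=n(\alpha-\sigma\kappa)$ and
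$V_n(t)=p\varrho^q|\re(e^{i\vartheta_n}e^{it\Delta}G\varphi_1)|^q$. By Lemma~\ref{pump}
and \eqref{Vper}, the potentials $V$ and $V_n(\cdot-nT)$ differ by $o(\kappa)$ in
$L^1(I_n;L^\infty(\Omega))$. The part of $V_n$ with $|t|\ge t_N:=\theta^{-1}M^{-2}$ is
also $o(\kappa)$ in that norm. Since $T+\kappa^2=o(\kappa)$, Duhamel's formula gives
\begin{equation}\label{duh}
v_{n-1}=v_n+ie^{inTA}\int_{-t_N}^{t_N}e^{itA}\big(V_n\re e^{-itA}\tilde v\big)\,dt+o(\kappa)m_n,
\qquad\tilde v=e^{-inTA}v_n .
\end{equation}

Next we replace the Dirichlet group by the free one inside the integral. For $w\in H^1$, commuting with
cutoffs gives
\[
\|\chi_1(e^{-itA}w-e^{it\Delta}w)\|+\|e^{-itA}(\chi_1w)-e^{it\Delta}(\chi_1w)\|_{L^2(\R^3)}
\le C|t|\,\|w\|_{H^1}.
\]
By \eqref{H2} and Lemma~\ref{cost}, $\|\tilde v\|_{H^1}\le N^{1+2/q+o(1)}m_n$. Moreover,
$V_n$ is negligible away from the origin for $|t|\le t_N$, and
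$\int\|\nabla V_n\|_{L^\infty}dt\le CN\kappa$. As $t_N=N^{-2+o(1)}$ and $q>2$, the replacement
costs $o(\kappa)m_n$.

Write $\tilde v=e^{i\vartheta_n}Gy$. By \eqref{gal}, the integral in \eqref{duh} is now, up to $o(\kappa)m_n$,
\[
\kappa\,e^{i\vartheta_n}G\,\cK^*\Big(\frac p2\,|\cos(\phi+\arg a)|^q
\big(\cK y+e^{-2i\phi}\,\overline{\cK y}\big)\Big),
\qquad\phi=\vartheta_n+\theta^{-2}e\cdot Y+\theta^{-4}\tau .
\]
As $N\to\infty$, the bounded oscillating coefficients converge weakly star to their
averages in $\phi$, uniformly in $\vartheta_n$ and $e$. Since $\cK$ is compact, the
operator acting on $y$ to the right of $G$ converges in norm to $\cL$.

Finally, let $\mathcal U_n=e^{in\alpha}e^{inTA}$, extended by the identity outside $\Omega$. By
\eqref{rev1}, Lemma~\ref{pump} and density, $\|\mathcal U_n^{\pm1}Gy-Gy\|\to0$ for each fixed
$y\in L^2(\R^3)$, uniformly in $n$. Since $\cL$ is compact,
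$\mathcal U_nG\cL G^{-1}\mathcal U_n^{-1}=G\cL G^{-1}+o(1)$ in norm. So \eqref{duh} becomes
\[
v_{n-1}=v_n+i\kappa\,e^{-i\sigma\kappa n}G\cL y_n+o(\kappa)m_n,
\]
and this implies \eqref{rec}.

By Lemma~\ref{unst}, there is $\nu_0>0$ such that the line $\re\mu=\nu_0$ misses the
spectrum of $X$ and has some spectrum on its right. Let $y=y^++y^-$ be the corresponding
spectral decomposition. For a suitable equivalent Hilbert norm $|\cdot|$, some $c>0$ and all small $\kappa$,
\[
|(1+\kappa X)y^+|\ge(1+\kappa(\nu_0+c))|y^+|,\qquad
|(1+\kappa X)y^-|\le(1+\kappa(\nu_0-c))|y^-| .
\]
Choose $l$ with $|\varphi_l^-|<|\varphi_l^+|$. Then \eqref{rec} shows, by downward
induction on $n$, that
\[
|y_n^-|\le|y_n^+|,\qquad m_n\le C|y_n^+|,\qquad|y_{n-1}^+|\ge(1+\kappa\nu_0)|y_n^+| .
\]
By \eqref{L2} and \eqref{Vper}, the norm of $\Phi$ changes by a bounded factor on $[t_0,-T/2]$. Hence
$\|\Phi(t_0)\|\ge e^{5j^2}\|\Phi(t_*)\|$ if $C_1$ is large, and
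$\sup_{[t_0,t_*]}\|\Phi\|\le C\|\Phi(t_0)\|$. Since $2+4/q<4$, estimate \eqref{H2} gives
$\|A\Phi(t_0)\|\le N^4\|\Phi(t_0)\|$.
\end{proof}

\section{Non-uniqueness of energy solutions}\label{s.non}

By \eqref{sym}, the amplifier makes $w$ large provided that $[w,\Phi](t_0)$ is not too
small. We first show that this can be arranged, for an arbitrary $w$, by a very small background. A
{\sl bump} is a function $\epsilon_0\chi_2((t-\bar t,x-\bar x)/r_0)$, where $\epsilon_0,r_0>0$ and $\chi_2\ge0$ is
a fixed nonzero smooth function supported in the unit ball of $\R^4$. A solution of
\eqref{lin} with $V=0$ will be called {\sl free}.

\begin{lemm}\label{conv}
There is a constant $C_2$ such that the following holds for large $R$. Let
$\|w_0\|=\|\Phi_0\|=1$ and $\|Aw_0\|,\|A\Phi_0\|\le R$. Then there are a time
$t_c\le5R^{-2}$ and a sum $b$ of at most two bumps, such that the solution of \eqref{lin} with $w(0)=w_0$ satisfies
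\[
|[w(t_c),\Phi_0]|\ge R^{-C_2}.
\]
The bumps are supported in $(0,t_c)\times\Omega$, their heights and radii are at least
$R^{-C_2}$, and $\|b\|_{C^4}\le R^{-1}$.
\end{lemm}

\begin{proof}
On a short time interval, a free solution with $\|Aw\|\le S$ is H\"older continuous in $(t,x)$, with exponent $1/4$ and
constant $CS$. We make the following observation.

\smallskip\noindent
$(*)$ {\sl Let $w,\Psi$ be free near $\bar t$, with $\|Aw\|,\|A\Psi\|\le S$, and let
$|\re w|,|\re\Psi|\ge1/S$ at $(\bar t,\bar x)$. Then, by inserting or not inserting a bump at
$(\bar t,\bar x)$ in the equation for $w$, we can achieve $|[w,\Psi]|\ge S^{-C}$ afterwards.}
\smallskip

Indeed, take the radius and then the height of the bump to be large negative powers of $S$. Then
$w$ changes by less than $1/(4S)$ in $L^\infty$, and $\re w$ and $\re\Psi$ keep their signs and stay above
$1/(4S)$ in modulus on the support of the bump. By \eqref{sym}, the bump changes $[w,\Psi]$ by at least $2S^{-C}$. So
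one of the two options works. Below, $S$ is always a fixed power of $R$, as large as we like.

Let $w$ be the free solution with $w(0)=w_0$. We have $\|w(t)-w_0\|\le C/R$ for
$t\le2R^{-2}$, and $\partial_tA^{-1}\re w=\im w$. Distinguishing the cases $\|\re w_0\|\ge1/2$ and
$\|\im w_0\|\ge1/2$, we find $t_1\in[R^{-2},2R^{-2}]$ with $\|\re w(t_1)\|\ge cR^{-2}$.
By H\"older continuity, $|\re w(t_1)|\ge cR^{-2}$ on a ball $B_1\subset\Omega$ with center $x_1$ and
radius $\rho=R^{-13}$. Let $\Phi$ be the free solution with $\Phi(t_c)=\Phi_0$. In the same way,
$|\re\Phi(t_2)|\ge cR^{-2}$ on a ball $B_2\subset\Omega$ with center $x_2$ and radius $\rho$, where
$t_c-t_2\in[R^{-2},2R^{-2}]$. The free equation is autonomous, so $t_2$ is at our disposal.

If $|x_1-x_2|<\rho$, we take $t_2=t_1$ and apply $(*)$ to $w$ and $\Phi$. Otherwise, we connect the
two balls by a fast wave packet. Let $d=\rho^3$ and $\xi=(x_1-x_2)/2d$, so that
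$|\xi|\ge\rho^{-2}/2$. Let $h(x)=\rho^{-3/2}e^{i\xi\cdot x}\chi_3((x-x_2)/\rho)$, where $\chi_3$ is smooth,
supported in the unit ball, and has $L^2$-norm $1$.

Since $\Omega$ is convex, the support of $e^{it|\xi|^2}h(x-2t\xi)$ stays in $\Omega$ for $0\le t\le d$.
This function solves the Schr\"odinger equation up to $O(\rho^{-2})$ in $L^2$. Hence
$\|e^{-idA}h\|_{L^2(B_1)}\ge1-C\rho$. Also $\|(A-|\xi|^2)h\|\le C\rho|\xi|^2$. So, with
$d'=d+\pi/(2|\xi|^2)$,
\[
\sin(d'A)h=\cos(dA)h+O(\rho).
\]
Replacing $d$ by $d'$ if necessary, we conclude that
$\|\sin(dA)h_0\|_{L^2(B_1)}\ge1/5$, where $h_0$ is either $\re h$ or $\im h$.

Take $t_2=t_1+d$, and let $\Psi$ be the free solution with $\Psi(t_2)=ih_0$. Then
$\|A\Psi\|\le C\rho^{-6}$ and $\re\Psi(t_1)=-\sin(dA)h_0+O(d)$ in $L^2$. So
$|\re\Psi(t_1)|\ge1$ at some point of $B_1$. We apply $(*)$ at that point, with a radius
much smaller than $d$, and obtain
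\[
|(\re w(t_2),h_0)|=|[w,\Psi](t_2)|\ge R^{-C}.
\]
Thus $|\re w(t_2)|\ge R^{-C}$ at some point of $B_2$. A second application of $(*)$, now to
$w$ and $\Phi$, completes the proof.
\end{proof}

\begin{prop}\label{step}
There is a constant $C_3$ such that the following holds for large $j$ and $N=2^j$. Let
$\|w_0\|=1$, $\|Aw_0\|\le N^6$ and $e^{j^2}\le\Gamma\le e^{4j^2}$. Then there is a
background $b$, compactly supported in $0<t<j^{-2}$, such that
\[
\mathfrak c(b)\le N^{-s-\iota},\qquad\Theta\le N,\qquad\int\|V\|_{L^\infty}dt\le C_3j^2,
\]
and such that the solution of \eqref{lin} with $w(0)=w_0$ satisfies
\[
\sup_{[0,j^{-2}]}\|w\|\le C_3\Gamma,\qquad\|w(j^{-2})\|\ge\Gamma/C_3 .
\]
For each $j$, these backgrounds lie in a compact subset of
$C(H^2)\cap C^1(L^2)\cap C^2(H^{-2})$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{conv} with $R=N^6$ and $\Phi_0=\Phi(t_0)$, where $\Phi$ is given by Proposition~\ref{amp}.
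Then start the amplifier, translated in time so that $t_0$ corresponds to $t_c$. By
\eqref{sym}, if the amplifier ran until $t_*$, we would have
$\|w(t_*)\|\ge\frac12R^{-C_2}e^{5j^2}>\Gamma$. We stop it at the first time $t'$ at which
$\|w\|=\Gamma$.

By \eqref{L2} and \eqref{Vper}, $\|w\|$ changes only by a bounded factor before $\chi$ reaches $1$, and also after
$t'$. So $t'$ is an admissible stopping time, and the bounds on $w$ hold. The total duration is
$O(j^2/\nu)<j^{-2}$, and the bounds on $b$ follow from Lemma~\ref{cost}. Finally, $b$
depends continuously on finitely many parameters, which range in compact sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Increasing $s$ if necessary, we may assume that $H^s\subset L^{p+1}$. We look for
$u=b$ and $\tilde u=b+\re w$, with $g=\cR[b]$. By \eqref{psi}, $w$ has to solve
\begin{equation}\label{nl}
iw_t=Aw+Bw+F(b+\re w)-F(b).
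\end{equation}
Let $N_j=2^j$, $\eta_j=e^{-j^3}$, $\tau_j=\sum_{l\ge j}l^{-2}$ and $C_*=2C_3$. Consider the property
\begin{equation}\label{ind}
C_*^{-1}\eta_j\le\|w(\tau_j)\|\le C_*\eta_j,\qquad\|Aw(\tau_j)\|\le N_j^5\eta_j .
\end{equation}

{\sl Step 1: from $j+1$ to $j$.} Let $j\ge j_0$, with $j_0$ large, and assume \eqref{ind} at
$\tau_{j+1}$. Apply Proposition~\ref{step} on $[\tau_{j+1},\tau_j]$, with
\[
w_0=w(\tau_{j+1})/\|w(\tau_{j+1})\|,\qquad\Gamma=\eta_j/\|w(\tau_{j+1})\| .
\]
This defines $b$ on that interval. Let $\hat w$ be the solution of \eqref{lin} with
$\hat w(\tau_{j+1})=w(\tau_{j+1})$. Then $\|\hat w\|\le C_3\eta_j$ and
$\|\hat w(\tau_j)\|\ge\eta_j/C_3$. By \eqref{H2}, $\|A\hat w\|\le CN_j^4\eta_j$.

By \eqref{L2} and \eqref{H2}, the evolution operators of \eqref{lin} on this interval have norm
at most $e^{Cj^2}$ in $H^2$. The function $F'''$ is locally H\"older continuous with exponent
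$\varsigma=\min\{1,p-3\}$, and $H^2$ is an algebra. Hence, for real $v$ with $\|Av\|\le1$,
\[
\|A(F(b+v)-F(b)-F'(b)v)\|\le N_j^C\|Av\|^{1+\varsigma}.
\]
Equation \eqref{nl} is locally well posed in $H^2$. Duhamel's formula and a continuity argument
show that its solution exists on $[\tau_{j+1},\tau_j]$ and satisfies
\[
\|A(w-\hat w)\|\le e^{Cj^2}\eta_j^{1+\varsigma}=o(\eta_j).
\]
So \eqref{ind} holds at $\tau_j$, and $\|Aw\|\le N_j^5\eta_j$ on the whole interval.

{\sl Step 2: passage to the limit.} Let $T_0=\tau_{j_0}$. For $J>j_0$, start at time $\tau_J$ from
$\eta_J$ times a normalized first eigenfunction of $A$, and iterate Step~1. This gives $b^J$ and
$w^J$ on $[\tau_J,T_0]$.

On each fixed interval $[\tau_{j+1},\tau_j]$, the $b^J$ lie in a compact set, by
Proposition~\ref{step}. The $w^J$ are bounded in $L^\infty(H^2)\cap W^{1,\infty}(L^2)$, and hence are
precompact in $C(H^{7/4})$. Along a diagonal subsequence we obtain limits $b$ and $w$ that solve
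\eqref{nl} on $(0,T_0]$. By Duhamel's formula, $w\in C((0,T_0];H^2)$. Moreover,
$\|w(\tau_j)\|\ge\eta_j/C_*$, and on $[\tau_{j+1},\tau_j]$ we have
\[
\|(b,b_t)\|_{\cH^s}+\|\cR[b]\|_{H^{s-2}}\le CN_j^{-\iota},\qquad\|Aw\|\le N_j^5\eta_j .
\]
The function $g=\cR[b]$ is continuous for $t>0$, because each piece of $b$ vanishes at the ends of its interval together with its derivatives.

The last bounds tend to zero as $j\to\infty$. Hence $g$, $(u,u_t)$ and $(\tilde u,\tilde u_t)$
extend continuously by zero to $t=0$, and \eqref{res} holds on $[0,T_0]$ for both $u$ and $\tilde u$. Property 1) and
the smallness of $g$ follow by taking $j_0$ large. For $t>0$ both solutions are continuous in $\cH^2$ and $f(u),f(\tilde u)$ are continuous in $H^2$, so
the energy equality holds on every interval $[t,t']\subset(0,T_0]$. Letting $t\to0$ gives 2).
Finally, if $\re w$ vanished on some $(0,t)$, then so would $\im w=A^{-1}\partial_t\re w$.
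This contradicts $w(\tau_j)\ne0$, and 3) is proved.
\end{proof}

\begin{osse}
The difference $\tilde u-u$ is bounded. The last step of the proof of Theorem~\ref{uniq} therefore
shows that neither solution belongs to $L^{p-1}(0,t;L^\infty)$, for any $t>0$. This is the norm on which the
theory in $\R^3$ rests (see \cite{SZ}). Theorem~\ref{main} also shows that, for the non-autonomous problem, no selection rule based on
the energy equality, on continuity in time, or on smallness of the data can restore uniqueness.
\end{osse}

\begin{osse}
Two limitations should be kept in mind. First, the domain is a specially constructed one, and we
claim nothing about a given domain such as a ball or a box. Second, the time dependence of $g$ is used in
an essential way, in order to switch each amplifier on and off and to compensate for its self-interaction. We do not know whether
non-uniqueness occurs for $3<p<5$ with a time-independent force, which is the setting of \cite{GSZ2}.
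What Theorem~\ref{main} shows is that a uniqueness proof for that setting, in general smooth
domains, cannot be stable under small forces in $C([0,T_0];H^{-1})$.
\end{osse}

\begin{thebibliography}{99}

\bibitem{ABC} D.~Albritton, E.~Bru\'e and M.~Colombo, Non-uniqueness of Leray solutions of the
forced Navier-Stokes equations, Ann. of Math. {\bf 196} (2022), 415--455.

\bibitem{BSS} M.D.~Blair, H.F.~Smith and C.D.~Sogge, Strichartz estimates and the nonlinear
Schr\"odinger equation on manifolds with boundary, Math. Ann. {\bf 354} (2012), 1397--1430.

\bibitem{BGT} N.~Burq, P.~G\'erard and N.~Tzvetkov, Strichartz inequalities and the nonlinear
Schr\"odinger equation on compact manifolds, Amer. J. Math. {\bf 126} (2004), 569--605.

\bibitem{CJS} F.~Colombini, E.~Jannelli and S.~Spagnolo, Non-uniqueness in hyperbolic Cauchy
problems, Ann. of Math. {\bf 126} (1987), 495--524.

\bibitem{D} A.~Debussche, A singular perturbation of the Cahn-Hilliard equation,
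Asymptotic Anal. {\bf 4} (1991), 161--185.

\bibitem{GJ} P.~Galenko and D.~Jou, Diffuse-interface model for rapid phase transformations in
nonequilibrium systems, Phys. Rev. E {\bf 71} (2005), 046125.

\bibitem{GKP} D.~Gottesman, A.~Kitaev and J.~Preskill, Encoding a qubit in an oscillator,
Phys. Rev. A {\bf 64} (2001), 012310.

\bibitem{GSSZ} M.~Grasselli, G.~Schimperna, A.~Segatti and S.~Zelik, On the 3D Cahn-Hilliard
equation with inertial term, J. Evol. Equ. {\bf 9} (2009), 371--404.

\bibitem{GSZ} M.~Grasselli, G.~Schimperna and S.~Zelik, On the 2D Cahn-Hilliard equation with
inertial term, Comm. Partial Differential Equations {\bf 34} (2009), 137--170.

\bibitem{GSZ2} M.~Grasselli, G.~Schimperna and S.~Zelik, Trajectory and smooth attractors for
Cahn-Hilliard equations with inertial term, Nonlinearity {\bf 23} (2010), 707--737.

\bibitem{He} M.R.~Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques
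exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de
dimension 2, Comment. Math. Helv. {\bf 58} (1983), 453--502.

\bibitem{IP} O.~Ivanovici and F.~Planchon, Square function and heat flow estimates on domains,
Comm. Partial Differential Equations {\bf 42} (2017), 1447--1466.

\bibitem{Ka} T.~Kato, On nonlinear Schr\"odinger equations, II. $H^s$-solutions and
unconditional well-posedness, J. Anal. Math. {\bf 67} (1995), 281--306.

\bibitem{Pl} F.~Planchon, On the cubic NLS on 3D compact domains,
J. Inst. Math. Jussieu {\bf 13} (2014), 1--18.

\bibitem{SZ} A.~Savostianov and S.~Zelik, Global well-posedness and attractors for the hyperbolic
Cahn-Hilliard-Oono equation in the whole space, Math. Models Methods Appl. Sci. {\bf 26} (2016), 1357--1384.

\bibitem{Se} A.~Segatti, On the hyperbolic relaxation of the Cahn-Hilliard equation in 3D:
approximation and long time behaviour, Math. Models Methods Appl. Sci. {\bf 17} (2007), 411--437.

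\bibitem{Si} A.E.~Siegman, Lasers, University Science Books, Mill Valley, 1986.

\bibitem{Ve} E.~Vesentini, On the subharmonicity of the spectral radius,
Boll. Un. Mat. Ital. (4) {\bf 1} (1968), 427--429.

\bibitem{Vi} M.~Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler
equations of an ideal incompressible fluid, Parts I and II, arXiv:1805.09426 and arXiv:1805.09440.

\bibitem{We} A.M.~Weiner, Femtosecond pulse shaping using spatial light modulators,
Rev. Sci. Instrum. {\bf 71} (2000), 1929--1960.

\end{thebibliography}
\end{document}
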